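\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bbeta}{\vec{\beta}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Higher-genus quasimap wall-crossing via degeneration}
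\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the all-genus wall-crossing formula for the
  virtual classes of $\epsilon$-stable quasimaps to a complete
  intersection in projective space, with any number of marked points.
  For each wall, adding one section of a line bundle to the moduli
  problem produces a proper family over the affine line.
  Its general fiber gives one side of the formula, and the pieces of
  its special fiber give the terms on the other side.
  No torus localization is used.
\end{abstract}

\maketitle

\section{Introduction}

Quasimaps to a GIT quotient $Z$, defined by Ciocan-Fontanine, Kim, and
Maulik \cite{CFKM} following \cite{MM, MOP, Toda}, give a family of
compactifications of the space of maps from smooth curves to $Z$,
indexed by a positive rational number $\epsilon$.
For large $\epsilon$ one obtains stable maps.
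Each time $\epsilon$ drops to a value $1/m$, rational tails of degree
$m$ are exchanged for basepoints of order $m$.
Ciocan-Fontanine and Kim \cite{CFKHigher, CFKMirror} predicted the
effect of these exchanges on the virtual class.

\begin{conjecture}[See \cite{CFKMirror}]
  \label{conj}
  For a nonsingular complete intersection $Z \subset \PP^N$ and
  $g, n \ge 0$,
  \begin{multline*}
    \sum_\beta q^\beta [\M^\epsilon_{g,n}(Z,\beta)]^{\vir} = \\
    \sum_{k \ge 0}\ \sum_{\beta_0, \dotsc, \beta_k}
    \frac{q^{\beta_0 + \dotsb + \beta_k}}{k!}\, b_{\bbeta *} c_*
    \Bigg( \prod_{i=1}^k \ev_{n+i}^* \mu^\epsilon_{\beta_i}(-\psi_{n+i})
    \cap [\M^\infty_{g,n+k}(Z,\beta_0)]^{\vir} \Bigg).
  \end{multline*}
  Here $\mu^\epsilon_\beta(z)$ is read off from the $I$-function of
  $Z$, the map $c$ contracts rational tails, and $b_{\bbeta}$ turns the
  last $k$ markings into basepoints.
\end{conjecture}

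This is now a theorem.
It was proved by Ciocan-Fontanine and Kim \cite{CFKMirror}, by Clader,
Janda, and Ruan \cite[Theorems~1.2 and~2.6]{CJR} when $n \ge 1$, and by
Zhou \cite{Zhou}, whose result covers general GIT quotients.
The purpose of this paper is to give a simpler proof.

\begin{theorem}[See Theorem~\ref{thm:main}]
  \label{thm:1}
  Conjecture~\ref{conj} holds for all $g \ge 0$ and $n \ge 0$.
\end{theorem}

The difficulty at the wall $1/m$ is that a curve can have several tails
of degree $m$.
Each of them acquires a $\C^*$ of automorphisms when its degree
concentrates in one basepoint, and a master space of the usual kind
removes only one such $\C^*$.
We remove them all at once, as follows.
The tails sweep out a Cartier divisor $E$ in the universal curve.
We add to a quasimap a section
\begin{equation*}
  v \in \Gamma(C, \OO(-E)),
\end{equation*}
and we allow basepoints of order $m$ only where $v \ne 0$.
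Since $\OO(-E)$ has degree one on every tail, this one section can
rigidify each tail separately.

The image of $v$ in $\Gamma(C, \OO)$ is a scalar $t$, so the resulting
moduli space is a family over $\A^1$.
When $t \ne 0$ there are no tails and $v$ has no zeros, so the fiber is
the quasimap space below the wall.
When $t = 0$, the section $v$ is supported on some number $k$ of tails,
and the rest of the curve is a quasimap that is stable above the wall.
Each of these $k$ tails moves in a weighted projective space, and
integrating over that space produces a factor $\mu_m(-\psi)$.
The wall-crossing formula says that the two fibers are rationally
equivalent.

\subsection{Related work}

The proof in \cite{CFKMirror} also uses a degeneration, following an
idea of Bertram \cite{Bertram}.
It embeds the moduli spaces in smooth stacks, applies a refinement of
MacPherson's graph construction, and analyzes the limit of the virtual
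cycle.
Our family is itself a moduli space with an obstruction theory, so the
limit is read off from a reduced divisor in a stack of curves.
The proof in \cite{CJR} localizes on a twisted graph space, and it
needs the genus-zero theorem, a computation in the equivariant theory
of $\PP^1$, and several nested inductions.
Zhou \cite{Zhou} deals with multiple tails by blowing up the stack of
curves to ``entangle'' them.
He then localizes on a master space and accounts for the effect of the
blow-ups on the boundary divisors.
None of these steps is needed here, although we treat only complete
intersections.
More recently, Stephens \cite{Stephens} has studied the Artin stack of
semistable quasimaps to $\PP^N$ at a wall, with a view to non-abelian
localization in $K$-theory.

\subsection{Plan of the paper}

Section~\ref{sec:defs} fixes notation, states the general facts we use,
and reduces Theorem~\ref{thm:1} to a single wall.
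In Section~\ref{sec:X} we construct the family, describe its special
fiber, and prove that it is proper.
Section~\ref{sec:wpb} computes the integral over the tails, and
Section~\ref{sec:proof} compares the two fibers.

\subsection{Acknowledgments}

The construction owes several ideas to earlier work, in addition to the
use of a degeneration in \cite{Bertram, CFKMirror}.
On one tail, $v$ is a vector dual to the smoothing of the node, like
Zhou's ``calibration'' \cite{Zhou}, which is a single vector in the
tensor product of these lines over all tails.
The word ``scaling'' and the pattern of the special fiber come from
Woodward's proof of the adiabatic limit theorem for gauged maps from a
fixed curve \cite{Woodward}.
When there is at most one tail, our family is modeled on deformation to
the normal cone for the weighted blow-ups of \cite{MM}.

\section{Definitions and setup}
\label{sec:defs}

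Let $Z \subset \PP^N$ be a complete intersection over $\C$, cut out by
homogeneous polynomials $W = (W_1, \dotsc, W_r)$ of degrees
$d_1, \dotsc, d_r$, and let $H$ be its hyperplane class.
As always in quasimap theory $Z$ is nonsingular, since this is needed
to define the virtual class.
Chow groups have rational coefficients, and for Artin stacks they are
those of \cite{Kresch}.
We use them only for finite-type stacks with affine stabilizers.

\subsection{Quasimaps and their moduli}

\begin{definition}
  A \emph{quasimap} to $Z$ of degree $\beta$ is a prestable curve
  $(C; q_1, \dotsc, q_n)$ with a line bundle $L$ of degree $\beta$ and
  a section $\vec x \in \Gamma(L^{\oplus N+1})$ such that
  $W(\vec x) = 0$.
  The zeros of $\vec x$, called \emph{basepoints}, must be finite in
  number and avoid the nodes and markings.
  The quasimap is \emph{$\epsilon$-stable} if
  $\ord_p(\vec x) \le 1/\epsilon$ for all $p \in C$ and
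  $L^{\otimes \epsilon} \otimes \omega_{\log}$ is ample.
\end{definition}

By \cite{CFKM}, the $\epsilon$-stable quasimaps of genus $g$ form a
proper Deligne--Mumford stack $\M^\epsilon_{g,n}(Z,\beta)$.
It is empty unless
\begin{equation}
  \label{range}
  2g - 2 + n + \epsilon\beta > 0.
\end{equation}
In the range \eqref{range} it depends on $\epsilon$ only through
$\lfloor 1/\epsilon \rfloor$, and for $\epsilon > 1$ it is the space
$\M^\infty_{g,n}(Z,\beta)$ of stable maps.
For fixed $\beta$, the condition $\epsilon = 0+$ means that $\epsilon$
is sufficiently small.

Let $\DD_{g,n,\beta}$ be the smooth stack of prestable curves with a
line bundle of degree $\beta$.
We write $\pi$ for the projection from any family of curves to its
base.
A family of quasimaps carries the complex
\begin{equation*}
  \TT := \Big[ L^{\oplus N+1} \xrightarrow{\ dW(\vec x)\ }
  \bigoplus_{j=1}^r L^{\otimes d_j} \Big]
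\end{equation*}
in degrees $0$ and $1$.
The dual of $R\pi_*\TT$ is an obstruction theory for the stack of all
quasimaps relative to $\DD_{g,n,\beta}$ \cite[Section~4.5]{CFKM}.
It is perfect because $dW(\vec x)$ is surjective away from the
basepoints, and it defines $[\M^\epsilon_{g,n}(Z,\beta)]^{\vir}$.

\subsection{Virtual pullbacks}

A representable morphism $f\colon X \to B$ with a perfect relative
obstruction theory has a virtual pullback
$f^!\colon A_*(B') \to A_*(X \times_B B')$ for every $B' \to B$.
When $B$ is pure-dimensional, $f^![B]$ is the virtual class of $X$.
We use the following properties
\cite[Theorems~4.1, 4.3, and~4.8]{Manolache}.
\begin{itemize}
\item[(V1)] The operation $f^!$ is compatible with base change, and it
  commutes with finite pushforward, flat pullback, and Gysin maps.
\item[(V2)] If $f = f' \circ h$, and perfect obstruction theories for
  $f'$, $f$, $h$ form a distinguished triangle mapping to the triangle
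  $h^*\LL_{f'} \to \LL_f \to \LL_h$ of cotangent complexes, then
  $f^! = h^! \circ f'^{\,!}$.
\end{itemize}
We also need a standard fact, which we prove by the argument of
\cite{Siebert}.

\begin{lemma}
  \label{lem:zero}
  Let $\eta\colon P \to Y$ be a smooth representable morphism from a
  Deligne--Mumford stack, and let $\iota\colon X \to P$ be the zero
  locus of a section of a vector bundle $F$.
  Suppose that $h = \eta \circ \iota$ has a perfect obstruction theory
  dual to a complex $[T_{P/Y}|_X \to F|_X]$.
  Then $\iota_* h^! \alpha = e(F) \cap \eta^*\alpha$ for every cycle
  $\alpha$ on $Y$.
\end{lemma}

\begin{proof}
  We may assume that $Y$ is integral and $\alpha = [Y]$.
  Let $\mathfrak C = [C_{X/P}/T_{P/Y}]$ be the intrinsic normal cone of
  $h$ and let $C_1 \subset F|_X$ be its preimage, so that
  $h^![Y] = 0_F^![C_1]$.
  The cone $C_{X/P} \times_{\mathfrak C} C_1$ is an extension of each
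  factor by $T_{P/Y}$, so the two factors have the same Segre class
  \cite[Example~4.1.6]{Fulton}.
  Hence $0_F^![C_1] = 0_F^![C_{X/P}]$ \cite[Example~4.1.8]{Fulton}.
  The latter is the localized Euler class, which pushes forward to
  $e(F) \cap [P]$.
\end{proof}

\subsection{The $I$-function}

The $I$-function of $Z$ is $\sum_{\beta \ge 0} q^\beta I_\beta(z)$,
where
\begin{equation}
  \label{I}
  I_\beta(z) := z\,
  \frac{\prod_{j=1}^r \prod_{b=1}^{d_j\beta} (d_j H + bz)}
       {\prod_{b=1}^{\beta} (H + bz)^{N+1}}
  \in A^*(Z)[z, z^{-1}].
\end{equation}
Let $\mu_\beta(z)$ be the part of $I_\beta(z)$ with nonnegative powers
of $z$.
Set $\mu^\epsilon_\beta = \mu_\beta$ if $1 \le \beta \le 1/\epsilon$,
and $\mu^\epsilon_\beta = 0$ otherwise.
These are the coefficients of the series $[J^\epsilon]_+ - z$ used in
\cite{CJR}, because the $q^\beta$-coefficient of the small $J$-function
$J^\epsilon$ is $I_\beta$ for $\beta \le 1/\epsilon$ and is $O(z^{-1})$
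otherwise.

\subsection{The wall-crossing formula}
\label{sec:formula}

Assume \eqref{range}.
Let $\epsilon' \ge \epsilon$, let $\bbeta = (\beta_1, \dotsc, \beta_k)$
with $1 \le \beta_i \le 1/\epsilon$, and suppose that
$\beta_0 := \beta - \sum_i \beta_i \ge 0$.
There are morphisms \cite[Section~3.2]{CFKZero}
\begin{equation*}
  \M^{\epsilon'}_{g,n+k}(Z,\beta_0) \xrightarrow{\ c\ }
  \M^{\epsilon}_{g,n+k}(Z,\beta_0) \xrightarrow{\ b_{\bbeta}\ }
  \M^{\epsilon}_{g,n}(Z,\beta),
\end{equation*}
whose composite is described as follows.
Call a connected genus-zero subcurve a \emph{tree} if it meets the rest
of the curve in one node and contains none of $q_1, \dotsc, q_n$.
Its \emph{weight} is its degree plus the sum of the $\beta_i$ for which
it contains $q_{n+i}$.
Then $b_{\bbeta} \circ c$ replaces each maximal tree of weight at most
$1/\epsilon$ by a basepoint of order equal to its weight, and each
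surviving $q_{n+i}$ by a basepoint of order $\beta_i$.
(To create a basepoint of order $w$ at $p$, one regards $\vec x$ as a
section of $L(wp)^{\oplus N+1}$.)
Nothing changes near $q_1, \dotsc, q_n$, so the evaluation maps and
$\psi$-classes at these markings are preserved by pullback.

Pointwise descriptions of this kind suffice for comparing pushforwards.
Indeed, two morphisms of proper Deligne--Mumford stacks that agree on
closed points induce the same map of reduced coarse spaces, and hence
the same map on rational Chow groups.

\begin{theorem}
  \label{thm:main}
  For all $g, n, \beta \ge 0$ and $\epsilon > 0$ satisfying
  \eqref{range},
  \begin{multline*}
    [\M^\epsilon_{g,n}(Z,\beta)]^{\vir} = \\
    \sum_{k \ge 0}\ \sum_{\beta_0 + \dotsb + \beta_k = \beta}
    \frac{1}{k!}\, b_{\bbeta *} c_*
    \Bigg( \prod_{i=1}^k \ev_{n+i}^* \mu^\epsilon_{\beta_i}(-\psi_{n+i})
    \cap [\M^\infty_{g,n+k}(Z,\beta_0)]^{\vir} \Bigg)
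  \end{multline*}
  in $A_*(\M^\epsilon_{g,n}(Z,\beta))$.
\end{theorem}

This is the $q^\beta$-coefficient of Conjecture~\ref{conj}.
If \eqref{range} fails, that coefficient lies in the Chow group of an
empty stack and there is nothing to prove.

\subsection{A single wall}
\label{sec:wall}

Fix an integer $m \ge 1$, let $\epsilon_- = 1/m$, and let $\epsilon_+$
be slightly larger than $1/m$.
Assume that
\begin{equation}
  \label{rangem}
  2g - 2 + n + \beta/m > 0.
\end{equation}
For $0 \le k \le \beta/m$, the triple $(g, n+k, \beta - km)$ satisfies
the same inequality.
Put
\begin{equation*}
  \M^- := \M^{\epsilon_-}_{g,n}(Z,\beta), \qquad
  \M^+_k := \M^{\epsilon_+}_{g,n+k}(Z,\beta - km),
\end{equation*}
and let $\gamma_k := b_{(m, \dotsc, m)} \circ c\colon \M^+_k \to \M^-$.

\begin{theorem}
  \label{thm:wall}
  Under the assumption \eqref{rangem},
  \begin{equation*}
    [\M^-]^{\vir} = \sum_{0 \le k \le \beta/m} \frac{1}{k!}\, \gamma_{k*}
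    \Bigg( \prod_{i=1}^k \ev_{n+i}^* \mu_m(-\psi_{n+i})
    \cap [\M^+_k]^{\vir} \Bigg).
  \end{equation*}
\end{theorem}

\begin{lemma}
  \label{lem:reduce}
  Theorem~\ref{thm:wall} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
  We induct on $m = \lfloor 1/\epsilon \rfloor$, the case $m = 0$ being
  trivial.
  For $m \ge 1$ we may take $\epsilon = 1/m$.
  Apply Theorem~\ref{thm:wall}, and expand each $[\M^+_k]^{\vir}$ by
  the inductive hypothesis, as a sum over tuples
  $\bbeta' = (\beta'_1, \dotsc, \beta'_l)$ with entries less than $m$.
  By Section~\ref{sec:formula}, the map $b_{\bbeta'} \circ c$ to
  $\M^+_k$ preserves $\ev_{n+i}$ and $\psi_{n+i}$ for $i \le k$, and
  its composite with $\gamma_k$ is $b_{\bbeta} \circ c$ for
  $\bbeta = (m, \dotsc, m, \beta'_1, \dotsc, \beta'_l)$.
  The projection formula therefore yields the term of
  Theorem~\ref{thm:main} indexed by $\bbeta$, with coefficient
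  \begin{equation*}
    \frac{1}{k!\, l!} = \binom{k+l}{k} \frac{1}{(k+l)!}.
  \end{equation*}
  The terms of Theorem~\ref{thm:main} are symmetric in the entries of
  $\bbeta$, and the binomial coefficient counts the possible positions
  of the entries equal to $m$.
\end{proof}

\section{Scaled quasimaps}
\label{sec:X}

From now on we work in the setting of Section~\ref{sec:wall}.

\subsection{Definition of the family}

Let $\DD_k \subset \DD_{g,n+k,\beta-km}$ be the open substack on which
$L$ has nonnegative degree on every component and
$L^{\otimes \epsilon_+} \otimes \omega_{\log}$ is ample.
It is smooth and of finite type.
Write $\DD = \DD_0$.
A \emph{tail} is a smooth rational component of degree $m$ that
contains exactly one node and no marking.
By \eqref{rangem}, distinct tails are disjoint, and
$L \otimes \omega_{\log}^{\otimes m}$ has degree zero on the tails and
positive degree on all other components.

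If a node of a curve in $\DD$ cuts off an unmarked genus-zero subcurve
of degree $m$, then that subcurve is a tail.
Indeed, each of its components with only one node has degree at least
$m$, so it is a chain, and ampleness excludes the components of degree
zero in this chain.
Thus a tail persists under deformation exactly as long as its node
does.
By the deformation theory of nodes, $\DD$ is therefore covered by
smooth charts $S$ with smooth maps
\begin{equation*}
  (s_1, \dotsc, s_l)\colon S \to \A^l
\end{equation*}
over which the tails form a disjoint union
$E_1 \sqcup \dotsb \sqcup E_l$, with $E_i$ a $\PP^1$-bundle over
$\{s_i = 0\}$.
Near the $i$th node, the curve is $uw = s_i$ and $E_i$ is $\{u = 0\}$.
So the tails form a Cartier divisor $E$ in the universal curve over
$\DD$.

Let $\sigma$ be the canonical section of $\OO(E)$.
We use the same symbols for the pullbacks of $\OO(E)$ and $\sigma$ to
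any family of curves in $\DD$.
On a tail, $\OO(E)$ has degree $-1$ and $\sigma = 0$.
On the rest of the curve, $\sigma$ vanishes simply at the points where
tails are attached, and nowhere else.

\begin{definition}
  \label{def:X}
  A \emph{scaling} of a curve in $\DD$ is a section
  $v \in \Gamma(C, \OO(-E))$.
  A \emph{scaled quasimap} is a quasimap to $Z$ whose underlying curve
  and line bundle lie in $\DD$, together with a scaling, such that for
  all $p \in C$,
  \begin{equation}
    \label{stab}
    \ord_p(\vec x) \le m, \quad
    \text{with strict inequality if } v(p) = 0.
  \end{equation}
\end{definition}

Let $\BB$ be the stack of curves in $\DD$ with a scaling, and let $\XX$
be the stack of scaled quasimaps.
Since \eqref{stab} is an open condition, these are algebraic stacks of
finite type.
The forgetful map $f\colon \XX \to \BB$ is representable and has the
perfect obstruction theory $(R\pi_*\TT)^\vee$.
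The product
\begin{equation*}
  t := \sigma v \in \Gamma(C, \OO_C)
\end{equation*}
defines a function on $\BB$, and hence on $\XX$.

There is also a contraction $\kappa\colon \XX \to \M^-$, given by the
same formula that defines $c$ in \cite{Toda} (see also
\cite[Section~3.2]{Stephens}).
In any family, a high power of $L \otimes \omega_{\log}^{\otimes m}$
defines the morphism $\phi\colon C \to \overline C$ of prestable curves
that contracts the tails.
The bundle $L(mE)$ has degree zero on the tails, so it descends to
$\overline C$ along with its sections, and we define
$(\overline L, \overline x)$ by
\begin{equation}
  \label{contract}
  \phi^* \overline L = L(mE), \qquad
  \phi^* \overline x = \sigma^m \vec x.
\end{equation}
Each tail becomes a basepoint of order $m$, and the degree of
$L \otimes \omega_{\log}^{\otimes m}$ on the other components is
unchanged.
The result is thus $\epsilon_-$-stable.

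Where $t$ is invertible there are no tails, and $v = t/\sigma$ has no
zeros.
Therefore $(\kappa, t)$ restricts to an isomorphism
\begin{equation}
  \label{generic}
  \XX_{t \ne 0} \cong \M^- \times (\A^1 \setminus 0).
\end{equation}

\subsection{The special fiber}
\label{sec:special}

\begin{lemma}
  \label{lem:local}
  Over a chart $S$ as above,
  \begin{equation*}
    \BB \times_{\DD} S \cong
    \{ s_1 v_1 = \dotsb = s_l v_l = t \}
    \subset S \times \A^l \times \A^1.
  \end{equation*}
  In particular, $\BB$ is pure-dimensional and flat over $\A^1$.
\end{lemma}

\begin{proof}
  The function $s_i$ vanishes on $E_i$, so it defines a section
  $\tau_i$ of $\OO(-E_i)$.
  We claim that $\tau_i$ is a basis of $H^0(\OO(-E_i))$ on each fiber.
  This is clear where $s_i \ne 0$.
  Where $s_i = 0$, write the fiber as the union of the $i$th tail and a
  connected curve $C'$, meeting at $p$.
  The bundle restricts to $\OO_{C'}(-p)$, which has no sections, and it
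  has degree one on the tail.
  So its space of sections is a line, and $\tau_i$, which is $w$ in the
  coordinates $uw = s_i$, spans it.
  By cohomology and base change, $\tau_i$ is a basis of
  $\pi_*\OO(-E_i)$ after any base change.

  Because the $E_i$ are disjoint, a section of $\OO(-E)$ is the same as
  a function $t$ together with a lift of $t$ to each $\OO(-E_i)$.
  Such a lift is $v_i \tau_i$ for a unique function $v_i$ with
  $s_i v_i = t$.
  This proves the first statement.
  The second follows because $\BB \times_\DD S$ is smooth over the
  $l$-fold fiber power of the flat map $\A^2 \to \A^1$,
  $(s,v) \mapsto sv$.
\end{proof}

The fiber $\BB_{t=0}$ is thus locally given by $s_i v_i = 0$ for all
$i$.
It is reduced, with one smooth branch
\begin{equation}
  \label{branch}
  \{ s_i = 0 \text{ for } i \in I, \quad v_i = 0 \text{ for } i \notin I \}
\end{equation}
for each subset $I \subset \{1, \dotsc, l\}$.

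Let $\BB_k$ be the stack of scaled curves with an ordered choice of $k$
distinct tails,
\begin{equation*}
  C = C' \cup T_1 \cup \dotsb \cup T_k,
\end{equation*}
such that $v|_{C'} = 0$.
(The curve $C'$ may have further tails.)
Over $S$, it is the disjoint union of the branches \eqref{branch} with
$|I| = k$, each taken once for every ordering of $I$.
So the forgetful map $\nu_k\colon \BB_k \to \BB_{t=0}$ is finite, and
\begin{equation}
  \label{cycles}
  [\BB_{t=0}] = \sum_k \frac{1}{k!}\, \nu_{k*} [\BB_k].
\end{equation}

Say that $p_i \in T_i$ is glued to $q_{n+i} \in C'$.
The section $v|_{T_i}$ of a bundle of degree one vanishes at $p_i$, so
it is determined by its derivative there.
The fiber of $\OO(-E)$ at the node is $T^*_{q_{n+i}}C'$, so this
derivative is an arbitrary element
\begin{equation}
  \label{vi}
  v_i \in T^*_{q_{n+i}}C' \otimes T^*_{p_i}T_i.
\end{equation}
An object of $\BB_k$ therefore consists of an object $C'$ of $\DD_k$
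and, for each $i$, a pointed smooth rational curve $(T_i, p_i)$, an
extension of $L|_{q_{n+i}}$ to a line bundle of degree $m$ on $T_i$,
and a vector \eqref{vi}.
In particular, $\BB_k \to \DD_k$ is smooth.

Put $\XX_k := \XX \times_\BB \BB_k$.
Define $P_k$ by the same moduli problem, but with the equations
$W(\vec x) = 0$ imposed only on $C'$.
Then $\iota\colon \XX_k \to P_k$ is the zero locus of the section
$W(\vec x)$ of the vector bundle
\begin{equation}
  \label{F}
  F := \bigoplus_{i=1}^k \bigoplus_{j=1}^r
  \pi_* \big( L^{\otimes d_j}|_{T_i}(-p_i) \big).
\end{equation}
Since $v|_{C'} = 0$, condition \eqref{stab} on $C'$ says that the
restriction to $C'$ is $\epsilon_+$-stable.
This gives a morphism $\rho_k\colon P_k \to \M^+_k$.
On $\XX_k$ we have
\begin{equation}
  \label{commute}
  \kappa \circ \nu_k = \gamma_k \circ \rho_k \circ \iota,
\end{equation}
since both sides replace the tails of $C'$ and the points $q_{n+i}$ by
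basepoints of order $m$.

To describe $P_k$, we use the following notation.
For vector bundles $V_1, \dotsc, V_m$ on a stack, the \emph{weighted
projective bundle} $\PP(V_1, \dotsc, V_m)$ parameterizes a line bundle
$\zeta$ with a nowhere-vanishing section of
$\bigoplus_b V_b \otimes \zeta^{\otimes b}$.
It is smooth, proper, and Deligne--Mumford over the base.
On $\M^+_k$, let
\begin{equation*}
  \Psi_i := T^*_{q_{n+i}}C', \qquad
  U_i := L|_{q_{n+i}}^{\oplus N+1} = \ev_{n+i}^* \OO_Z(1)^{\oplus N+1}.
\end{equation*}
The vector $\vec x(q_{n+i})$ spans a trivial subbundle of $U_i$.
Let $Q \to \M^+_k$ be the affine bundle that parameterizes a complement
$K_i \subset U_i$ to this subbundle for each $i$.

\begin{lemma}
  \label{lem:tails}
  The pullback of $P_k$ to $Q$ is the fiber product over $Q$ of the
  weighted projective bundles
  \begin{equation*}
    \PP(\Psi_i \oplus K_i,\ \underbrace{U_i, \dotsc, U_i}_{m-1}),
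    \qquad i = 1, \dotsc, k,
  \end{equation*}
  and the line bundle $\zeta$ of the $i$th factor is $T^*_{p_i}T_i$.
  In particular, $P_k$ and $\XX_k$ are proper Deligne--Mumford stacks.
\end{lemma}

\begin{proof}
  The data on different tails are independent, so we consider one tail
  and drop the index $i$.
  Locally on the base of a family, choose an affine coordinate $y$ on
  $T \setminus p$.
  There is a unique isomorphism $L|_T \cong L|_p \otimes \OO_T(mp)$
  under which evaluation at $p$ is the coefficient of $y^m$.
  Then
  \begin{equation*}
    \vec x|_T = \vec c_0\, y^m + \vec c_1\, y^{m-1} + \dotsb + \vec c_m,
    \qquad \vec c_b \in U,
  \end{equation*}
  where $\vec c_0 = \vec x(p)$ is prescribed by $C'$.
  Translating $y$ adds an arbitrary multiple of $m \vec c_0$ to
  $\vec c_1$, so there is a unique choice of origin for which
  $\vec c_1 \in K$.
  What remains of the choice of $y$ is the basis $d(1/y)$ of
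  $\zeta = T_p^*T$.
  The data on the tail are thus equivalent to the line bundle $\zeta$
  and the sections
  \begin{equation*}
    (v, \vec c_1) \in (\Psi \oplus K) \otimes \zeta, \qquad
    \vec c_b \in U \otimes \zeta^{\otimes b} \quad (2 \le b \le m).
  \end{equation*}
  Basepoints on $T$ have order at most $m$.
  One of order $m$ occurs exactly when
  $\vec x|_T = \vec c_0 (y - a)^m$, and our choice of origin then
  forces $a = 0$.
  The scaling either vanishes identically on $T$ or vanishes only at
  $p$.
  So \eqref{stab} holds on $T$ if and only if
  $(v, \vec c_1, \dotsc, \vec c_m) \ne 0$.
  The last assertion follows by descent along $Q \to \M^+_k$.
\end{proof}

\subsection{Properness}

\begin{lemma}
  \label{lem:proper}
  The stack $\XX$ is Deligne--Mumford, and
  $(\kappa, t)\colon \XX \to \M^- \times \A^1$ is proper.
\end{lemma}

\begin{proof}
  The map $\bigsqcup_k \XX_k \to \XX_{t=0}$ is finite and surjective.
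  By Lemma~\ref{lem:tails}, $\XX_{t=0}$ is therefore proper with finite
  stabilizers.
  Together with \eqref{generic}, this shows that $\XX$ is
  Deligne--Mumford, and it leaves only one case of the valuative
  criterion.
  Let $R$ be a complete discrete valuation ring with maximal ideal
  $\mm$ and algebraically closed residue field.
  Let $(\overline C, \overline L, \overline x)$ be an $R$-point of
  $\M^-$, and let $0 \ne t \in \mm$.
  We must show that the lift to $\XX$ given by \eqref{generic} over the
  generic point extends over $R$ in at most one way, and that it does
  extend after a finite extension of $R$.

  \emph{Step 1: An extension is a blow-up.}
  Suppose that $(C, L, \vec x, v)$ is an extension, with contraction
  $\phi\colon C \to \overline C$.
  On the closed fiber $v$ vanishes away from the tails.
  So by \eqref{stab}, the images of the tails are precisely the
  basepoints of order $m$ in the closed fiber of $\overline C$.
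  Fix such a point $p$, and write
  $\widehat\OO_{\overline C, p} = R[\![u]\!]$.

  Over a neighborhood of $p$, the divisor $E$ is a $\PP^1$-bundle over
  $R/(s)$ for some $0 \ne s \in \mm$.
  Since $\OO(-E)$ has degree one on the tail, it is $\phi$-ample and
  $\phi$-generated, and $R^1\phi_*\OO(-E) = 0$.
  Hence the ideal $J = \phi_*\OO(-E)$ satisfies $J\OO_C = \OO(-E)$ and
  $\OO_{\overline C}/J = R/(s)$.
  The second equality means that
  \begin{equation}
    \label{J}
    J = (u - a, s) \quad \text{for some } a \in \mm.
  \end{equation}
  The blow-up of such an ideal has one chart with coordinate
  $y = (u-a)/s$ and another with equation $(u - a)w = s$.
  It is thus a prestable curve with one new rational component, along
  which it is normal.
  Over a neighborhood of $p$, the map from $C$ to the blow-up is finite
  and birational, so it is an isomorphism.
  By \eqref{contract}, the remaining data are
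  \begin{equation}
    \label{lift}
    L = \phi^*\overline L(-mE), \qquad
    \vec x = \phi^*\overline x/\sigma^m, \qquad
    v = t/\sigma.
  \end{equation}

  Conversely, blow up an ideal of the form \eqref{J} at each such $p$,
  let $E$ be the exceptional divisor, and define $L$, $\vec x$, $v$ by
  \eqref{lift}.
  The bundle $L \otimes \omega_{\log}^{\otimes m}$ has degree zero on
  the new components and keeps its positive degree on the old ones, so
  the new components are exactly the tails.
  We obtain an extension if and only if $\vec x$ and $v$ are regular,
  $\vec x$ is nonzero at the new nodes, and \eqref{stab} holds on the
  tails.
  It remains to see that these conditions single out one ideal $J$ at
  each $p$.

  \emph{Step 2: The center $a$.}
  Trivialize $\overline L$ near $p$ and expand
  $\overline x = \sum_{j \ge 0} \vec a_j (u - a)^j$ with
  $\vec a_j \in R^{N+1}$.
  Since $p$ has order $m$, the first coefficient that is nonzero modulo
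  $\mm$ is $\vec a_m$.
  In the chart with coordinate $y$ we have $\sigma = s$, so
  \begin{equation*}
    \vec x = \sum_{j \ge 0} s^{j-m}\, \vec a_j\, y^j, \qquad v = t/s.
  \end{equation*}
  Regularity therefore requires that
  \begin{equation}
    \label{ineq}
    \val(s) \le \val(t) \qquad \text{and} \qquad
    \val(s) \le \frac{\val(\vec a_j)}{m - j} \quad (0 \le j < m),
  \end{equation}
  where the valuation of a vector is the minimum over its entries.
  These conditions are also sufficient, since they put $t$ in $J$ and
  the entries of $\overline x$ in $J^m$.
  When they hold, $\vec x$ restricts to a polynomial in $y$ of degree
  exactly $m$ on the tail, so it is nonzero at the node $y = \infty$.

  Choose an entry of $\overline x$, say $\overline x_1$, that vanishes
  to order exactly $m$ at $p$ on the closed fiber.
  Then $\partial_u^{m-1} \overline x_1$ has a simple zero modulo $\mm$.
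  By Hensel's lemma we can translate $u$, independently of $J$, so that
  this derivative is $u$ times a unit.
  The first entry of $\vec a_{m-1}$ is then $a$ times a unit, and
  \eqref{ineq} forces $s$ to divide $a$.
  Hence $J = (u, s)$, and we may take $a = 0$.

  \emph{Step 3: The radius $s$.}
  On the tail, $x_1$ is now a polynomial of degree $m$ with no
  $y^{m-1}$ term.
  So a basepoint of order $m$ can occur only at $y = 0$, and it occurs
  exactly when all the inequalities in \eqref{ineq} involving the
  $\vec a_j$ are strict.
  The scaling vanishes at that point exactly when $\val(s) < \val(t)$.
  Thus \eqref{stab} says that at least one inequality in \eqref{ineq}
  is an equality.
  All the conditions together are equivalent to
  \begin{equation*}
    \val(s) = \min \Big\{ \val(t),\
    \min_{0 \le j < m} \frac{\val(\vec a_j)}{m - j} \Big\}.
  \end{equation*}
  This determines $J$.
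  The right-hand side is a positive rational number, so such an $s$
  exists after a finite extension of $R$.
\end{proof}

\subsection{Contributions of the special fiber}

The next lemma combines the usual arguments for splitting a node and
for the genus-zero quantum Lefschetz formula.

\begin{lemma}
  \label{lem:split}
  In $A_*(P_k)$ we have
  $\iota_* f^![\BB_k] = e(F) \cap \rho_k^* [\M^+_k]^{\vir}$.
\end{lemma}

\begin{proof}
  Let $Y := \BB_k \times_{\DD_k} \M^+_k$, on which $\vec x$ is given
  only over $C'$.
  Then $\XX_k \to \BB_k$ factors as
  \begin{equation*}
    \XX_k \xrightarrow{\ \iota\ } P_k \xrightarrow{\ \eta\ } Y
    \xrightarrow{\ f'\ } \BB_k.
  \end{equation*}
  Give $f'$ the obstruction theory $(R\pi_*(\TT|_{C'}))^\vee$ pulled
  back from $\M^+_k \to \DD_k$.
  Since $\BB_k \to \DD_k$ is smooth, (V1) shows that $f'^{\,!}[\BB_k]$
  is the flat pullback of $[\M^+_k]^{\vir}$ to $Y$.

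  The extensions of $\vec x$ from $C'$ to $C$ form a torsor under the
  vector bundle $G := \bigoplus_i \pi_*(L|_{T_i}(-p_i))^{\oplus N+1}$,
  and $P_k$ is open in this torsor.
  So $\eta$ is smooth, with relative tangent bundle $G$.
  Over $\XX_k$, consider the exact sequence
  \begin{equation*}
    0 \to \bigoplus_{i=1}^k \TT|_{T_i}(-p_i) \to \TT \to \TT|_{C'} \to 0.
  \end{equation*}
  The terms of $\TT|_{T_i}(-p_i)$ have no higher cohomology, so it
  gives a distinguished triangle
  \begin{equation*}
    [G \to F] \longrightarrow R\pi_*\TT \longrightarrow R\pi_*(\TT|_{C'}).
  \end{equation*}
  Put $h = \eta \circ \iota$.
  The obstruction theory of a space of sections is adjoint to the map
  of cotangent complexes induced by the universal section, so it is
  functorial for the inclusion $C' \subset C$.
  That is, the dual of the second arrow above is compatible with
  $h^*\LL_{f'} \to \LL_{\XX_k/\BB_k}$.
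  Complete this commutative square to a morphism of triangles.
  By the five lemma, the third map $[G \to F]^\vee \to \LL_h$ is a
  perfect obstruction theory.
  Now (V2) gives $f^![\BB_k] = h^! f'^{\,!}[\BB_k]$, and
  Lemma~\ref{lem:zero} finishes the proof.
\end{proof}

\section{Weighted projective bundles}
\label{sec:wpb}

It remains to integrate $e(F)$ over the fibers of $\rho_k$.
Rational functions of $z$ are expanded in powers of $z^{-1}$, and
$[z^j]$ denotes the coefficient of $z^j$.

\begin{lemma}
  \label{lem:residue}
  Let $\rho\colon \PP(V_1, \dotsc, V_m) \to X$ be a weighted projective
  bundle over a Deligne--Mumford stack, and let
  $\Delta(z) = \prod_b \prod_\xi (\xi + bz)$, where $\xi$ runs over the
  Chern roots of $V_b$.
  Then for $\Phi \in A^*(X)[z]$ and $\alpha \in A_*(X)$,
  \begin{equation*}
    \rho_* \big( \Phi(c_1(\zeta)) \cap \rho^*\alpha \big)
    = [z^{-1}] \frac{\Phi(z)}{\Delta(z)} \cap \alpha.
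  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\delta z^D$ be the leading term of $\Delta$, so that $\delta$ is
  the product of the weights and $\rho$ has relative dimension $D - 1$.
  The class $\Delta(c_1(\zeta))$ is zero, being the Euler class of a
  bundle with a nowhere-vanishing section.
  So both sides vanish when $\Delta$ divides $\Phi$, and we may assume
  that $\Phi = z^j$ with $j \le D - 1$.
  We may also assume that $X$ is integral and $\alpha = [X]$.
  If $j < D - 1$, both sides vanish, the left one for dimension
  reasons.
  If $j = D - 1$, both equal $[X]/\delta$, because $c_1(\zeta)^{D-1}$
  has degree $1/\delta$ on a weighted projective stack.
\end{proof}

\begin{lemma}
  \label{lem:mu}
  For every $\alpha \in A_*(\M^+_k)$,
  \begin{equation*}
    \rho_{k*} \big( e(F) \cap \rho_k^*\alpha \big)
    = \prod_{i=1}^k \ev_{n+i}^* \mu_m(-\psi_{n+i}) \cap \alpha.
  \end{equation*}
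\end{lemma}

\begin{proof}
  Pullback along an affine bundle is an isomorphism on Chow groups
  \cite[Corollary~2.5.7]{Kresch}, so we may work over $Q$.
  By Lemma~\ref{lem:tails} and \eqref{F}, we can then integrate over
  one tail at a time.
  Fix $i$, and write $H$ and $\psi$ for $\ev_{n+i}^*H$ and
  $\psi_{n+i}$.
  Since $U_i \cong \OO \oplus K_i$, the polynomial $\Delta$ of the
  $i$th factor is
  \begin{equation*}
    \Delta(z) = \frac{z + \psi}{z} \prod_{b=1}^m (H + bz)^{N+1}.
  \end{equation*}
  The bundle $\pi_*(L^{\otimes d_j}|_{T_i}(-p_i))$ is filtered by order
  of vanishing at $p_i$, with graded pieces
  $L|_{p_i}^{\otimes d_j} \otimes \zeta^{\otimes b}$ for
  $1 \le b \le d_j m$.
  So the $i$th summand of $F$ has Euler class $\Phi(c_1(\zeta))$, where
  \begin{equation*}
    \Phi(z) = \prod_{j=1}^r \prod_{b=1}^{d_j m} (d_j H + bz).
  \end{equation*}
  By Lemma~\ref{lem:residue} and \eqref{I}, the tail contributes the
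  factor
  \begin{equation*}
    [z^{-1}] \frac{\Phi(z)}{\Delta(z)}
    = [z^{-1}] \frac{I_m(z)}{z + \psi}
    = \sum_{j \ge 0} (-\psi)^j\, [z^j] I_m(z)
    = \mu_m(-\psi). \qedhere
  \end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By Lemma~\ref{lem:reduce}, it suffices to prove Theorem~\ref{thm:wall}.
Lemmas~\ref{lem:local} and~\ref{lem:proper} allow us to form the class
\begin{equation*}
  (\kappa, t)_* f^![\BB] \in A_*(\M^- \times \A^1).
\end{equation*}
Its Gysin restrictions to $t = 1$ and to $t = 0$ are equal in
$A_*(\M^-)$.
Gysin maps commute with proper pushforward and with $f^!$, and $\BB$ is
flat over $\A^1$, so this equality reads
\begin{equation*}
  \kappa_* f^![\BB_{t=1}] = \kappa_* f^![\BB_{t=0}].
\end{equation*}
The stack $\BB_{t=1}$ is the open substack of $\DD$ where there are no
tails, so by \eqref{generic} the left-hand side is $[\M^-]^{\vir}$.
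Therefore
\begin{align*}
  [\M^-]^{\vir}
  &= \sum_k \frac{1}{k!}\, \kappa_* \nu_{k*} f^![\BB_k]
  && \text{by \eqref{cycles}, (V1)} \\
  &= \sum_k \frac{1}{k!}\, \gamma_{k*} \rho_{k*}
     \big( e(F) \cap \rho_k^*[\M^+_k]^{\vir} \big)
  && \text{by \eqref{commute}, Lemma~\ref{lem:split}} \\
  &= \sum_k \frac{1}{k!}\, \gamma_{k*}
     \Bigg( \prod_{i=1}^k \ev_{n+i}^* \mu_m(-\psi_{n+i})
     \cap [\M^+_k]^{\vir} \Bigg)
  && \text{by Lemma~\ref{lem:mu}.}
\end{align*}
This is Theorem~\ref{thm:wall}. \qed

\begin{remark}
  In \cite{CJR}, Theorem~\ref{thm:main} is deduced from a twisted
  version, in which each virtual class is divided by the equivariant
  Euler class of $R\pi_*L^\vee$, with equivariant parameter $\lambda$.
  The proof above gives such a version as well.
  One divides $f^![\BB]$ by this Euler class.
  In $K$-theory, the tail $T_i$ adds
  \begin{equation*}
    R\pi_*\big(L^\vee|_{T_i}(-p_i)\big)
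    = -\sum_{b=0}^{m-1} L^\vee|_{p_i} \otimes \zeta^{\otimes(-b)}
  \end{equation*}
  to $R\pi_*(L^\vee|_{C'})$.
  So the only change is that $\Phi(z)$, and with it $I_m(z)$, is
  multiplied by $\prod_{b=0}^{m-1} (\lambda - H - bz)$.
\end{remark}

\end{document}
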